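\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Correlation energy of composite fermions\\ at all Jain fractions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}
We derive the RPA correlation energy of composite fermions at all fillings $n/(2pn\pm1)$, with a remainder that is logarithmic in $p$ and uniform in $n$. The RPA cost of the transmutation to composite fermions, known numerically to be small at $1/3$ and $2/5$, is shown to diverge as $-p^{2}\ln p$. A contact term which vanishes on antisymmetric wave functions removes this leading error. With that term the RPA is solved exactly at every Laughlin fraction, and the cost is exactly zero.

\section{Introduction}

Laughlin's wave function \cite{Laughlin} describes the fractional quantum Hall effect at the fillings $1/(2p+1)$, and Jain's composite fermions \cite{Jain} extend the description to $\nu=n/(2pn\pm1)$. In the Chern-Simons form of Jain's idea \cite{Lopez1,Halperin} every electron carries $2p$ flux quanta. For $N$ spin-polarized electrons without Coulomb interaction,
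\begin{equation}
H=\frac{1}{2m_e}\sum_{i}\Big({\bf P}_{i}+\frac{e}{c}{\bf A}^{ex}_{i}+\frac{e}{c}{\bf A}_{i}\Big)^{2},
\qquad
{\bf A}_{i}=-\frac{2p\hbar c}{e}\,\hat{\bf z}\times\sum_{j\ne i}\frac{{\bf r}_{i}-{\bf r}_{j}}{|{\bf r}_{i}-{\bf r}_{j}|^{2}} .
\end{equation}
The mean-field state has $n$ filled Landau levels in the effective field. We set $\hbar$, the effective cyclotron frequency and the effective magnetic length equal to one. The density is then $\rho=n/2\pi$ and the Fermi energy is $E_F=n$. We put $g=2pn$, so that at $\nu=n/(2pn+1)$ the external cyclotron frequency is $1+g$. The series $n/(2pn-1)$ is obtained with $g=-2pn$ \cite{Sitko99}.

Since $H$ is a gauge transform of the free electron Hamiltonian, its exact ground-state energy per particle is $(1+g)/2$. The excess $\Delta$ of an approximate energy per particle over this value is called the cost of the transmutation. It measures the error of the approximation. In the Hartree-Fock approximation \cite{SJ}
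\begin{equation}\label{HF}
\Delta^{HF}=E_F\Big[p^{2}+\tfrac12(p-1)^{2}\Big(1-\frac1n\Big)\Big].
\end{equation}

Sitko and Jacak \cite{SJ} added the RPA correlation energy $E_c$, which they computed numerically by the method of Hanna and Fetter \cite{Hanna}. They found $\Delta/E_F=-0.032$, $-1.274$ and $-0.123$ at $\nu=1/3$, $1/5$ and $2/5$. They took this as evidence for a vanishing cost and tentatively ascribed the value at $1/5$ to three-body terms. The calculation was later extended to the Coulomb energy, again numerically \cite{Sitko99}. The complete ring sum, first order included, diverges at large momenta for $n=1$ \cite{WHC}. At $\nu=1/2$ its normal-ordered form diverges at small momenta \cite{DKAW}, and a self-consistent scheme gives better, though still approximate, energies \cite{DW}. We know of no analytic evaluation of $E_c$ at the Jain fractions, and of no fermionic ring sum over all momenta that gives zero cost.

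Both are supplied here. First, for all positive integers $p$ and $n$ we show that at $\nu=n/(2pn\pm1)$
\begin{equation}\label{main}
\frac{E_c}{NE_F}=-p^{2}\Big[\ln(pn)+\gamma+\frac12-h_n\Big]-p\Big(\frac23\pm\frac1{2n}\Big)+O\big(\ln(1+p)\big),
\end{equation}
where $h_n=\sum_{j=1}^{n}1/j$ and $\gamma$ is Euler's constant. Second, we sum the rings of an equivalent, self-dual form of $H$ and obtain zero cost at every $\nu=1/(2p+1)$. Throughout, $C$ and the constants in $O(\cdot)$ are absolute. In particular they do not depend on $n$ or $p$.

\section{RPA correlation energy}

Let $x=q^{2}/2$. A particle-hole pair is labelled by the levels $l<n\le m$ and has the energy $d=m-l$. Its density and transverse-current form factors are
\begin{equation}
f_{ml}=\sqrt{l!/m!}\;x^{d/2}e^{-x/2}L_l^{d}(x),\qquad \dot f_{ml}=2x\,\frac{\partial f_{ml}}{\partial x}.
\end{equation}
On the space of pairs let $T$ be the diagonal operator with entries $d$, and define the vectors
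\[
v_{ml}=\sqrt{d/(nx)}\,f_{ml},\qquad y_{ml}=\sqrt{d/(nx)}\,\dot f_{ml}.
\]
At imaginary frequency $\omega=i\xi$ the response functions $\Sigma_j$ of Ref.~\cite{SJ} are equal to $-s_j$, where
\begin{equation}
s_0=\langle v|G|v\rangle,\quad s_1=\langle v|G|y\rangle,\quad s_2=\langle y|G|y\rangle,\qquad G=(\xi^{2}+T^{2})^{-1}.
\end{equation}
The RPA determinant and the correlation energy of Refs.~\cite{SJ,Hanna} become
\begin{equation}
{\det}_0=1+2gs_1+g^{2}Q,\qquad Q=s_0(1-s_2)+s_1^{2},
\end{equation}
\begin{equation}\label{Ecdef}
\frac{E_c}{N}=\frac1{2n}\int_0^\infty dx\int_{-\infty}^{\infty}\frac{d\xi}{2\pi}\,\big(\ln|{\det}_0|-2gs_1-g^{2}s_0\big).
\end{equation}
The corresponding cost is $\Delta^{RPA}=\Delta^{HF}+E_c/N$.

Now take $g>0$. Particle $j$ sees the magnetic field $B_j=1+g-4\pi p\sum_{i\neq j}\delta({\bf r}_j-{\bf r}_i)$. Its kinetic energy is ${\cal D}_j^{\dagger}{\cal D}_j+B_j/2$, where ${\cal D}_j$ is the lowering component of its kinetic momentum. Therefore
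\begin{equation}\label{SD}
H^{SD}\equiv H+2\pi p\sum_{i\ne j}\delta({\bf r}_i-{\bf r}_j)=\sum_j{\cal D}_j^{\dagger}{\cal D}_j+\frac N2(1+g).
\end{equation}
This is the self-dual coupling of Jackiw and Pi \cite{JP}, known also from the perturbation theory of anyons \cite{BL,Ouvry}. Related devices in the Hall problem are the non-unitary transformation of Ref.~\cite{RS} and the attached magnetization of Ref.~\cite{SSH}.

The contact term vanishes on antisymmetric wave functions, so $H$ and $H^{SD}$ describe the same system. Their ring sums differ, because rings omit exchange. The density-density element of the interaction matrix is increased by $4\pi p$, and the density response is $-(n/\pi)xs_0$. Both cases are thus covered by
\begin{equation}
{\det}_\tau={\det}_0+2\tau gx\,s_0 ,
\end{equation}
with $\tau=0$ for $H$ and $\tau=1$ for $H^{SD}$.

Put $P=|v\rangle\langle v|$, $y_\tau=y+\tau xv$ and $b=gv+y_\tau$. Expansion of a $2\times2$ determinant gives ${\det}_\tau=\det[(\xi^{2}+M_\tau)G]$, where
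\begin{equation}\label{M}
M_\tau=T^{2}+g\big(|v\rangle\langle y_\tau|+|y_\tau\rangle\langle v|\big)+g^{2}P
=T^{2}+|b\rangle\langle b|-|y_\tau\rangle\langle y_\tau| .
\end{equation}
The squared frequencies $\omega_k^{2}$ of the collective modes are the eigenvalues of $M_\tau$. Under a rank-one perturbation $\pm|w\rangle\langle w|$ the old and new eigenvalues interlace, and their differences add up to $\pm\|w\|^{2}$. Hence ${\det}_\tau=\prod_k(\xi^{2}+\omega_k^{2})/(\xi^{2}+d_k^{2})$, and one obtains the usual sum over modes \cite{Sawada,Hanna}:
\begin{equation}\label{Omega}
\Omega_\tau(x)\equiv\int\frac{d\xi}{2\pi}\ln|{\det}_\tau|=\sum_k({\rm Re}\,\omega_k-d_k).
\end{equation}
We shall see that all modes are real for $n=1$. For $n>1$ we do not need to assume this. By (\ref{M}) at most one mode could be imaginary, and it would then be counted with ${\rm Re}\,\omega_k=0$, as it is in the real-frequency integral.

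In terms of the mean-field structure factor $S(x)=n^{-1}\sum_{l<n\le m}f_{ml}^{2}$ we have
\begin{equation}\label{S}
\langle v|T^{-1}|v\rangle=S/x,\qquad \langle v|T^{-1}|y\rangle=S',
\end{equation}
and (\ref{Ecdef}) reads
\begin{equation}\label{Ec}
\frac{E_c}{N}=\frac1{2n}\int_0^\infty dx\,\Big[\Omega_0-gS'-\frac{g^{2}S}{2x}\Big].
\end{equation}
Levels are summed at fixed $x$, so $\int S'dx=1$. (If one integrates level by level, as in Ref.~\cite{SJ}, this term gives zero, and so does the first-order part of $\Omega_0$ which it cancels.)

For $H^{SD}$ we take the plain one-loop energy, that is, the Hartree energy plus all rings from the first order on. No Fock term is added separately. The Hartree energy per particle is $n/2+2\pi p\rho=(n+g)/2$. The first ring contains the term $i=j$, which is absent from (\ref{SD}), and its removal subtracts $4\pi p\rho=g$ from $\Omega_1$. The cost in this self-dual RPA is therefore
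\begin{equation}\label{DSD}
\Delta^{SD}=\frac{n-1}{2}+\frac1{2n}\int_0^\infty dx\,[\Omega_1(x)-g].
\end{equation}
It involves no cutoff and no adjustable parameter.

We need some sum rules. For a function $\chi(d)$ define
\[
[\chi]_j=\frac1n\sum_{l<n}\sum_{m\ge0}f_{ml}^{\,2-j}\dot f_{ml}^{\,j}\,\chi(m-l),\qquad j=0,1,2,
\]
with $f_{lm}=(-1)^{m-l}f_{ml}$. For odd $\chi$ the terms with $m<n$ cancel in pairs. In particular
\begin{equation}\label{psi}
s_j=[\psi]_j/x,\qquad \psi(d)=\frac{d}{\xi^{2}+d^{2}}={\rm Re}\,\frac1{d-i\xi}.
\end{equation}
With oscillator operators, $B=a^{\dagger}-a$ and $W=e^{\sqrt xB}$, one has $f_{ml}=\langle m|W|l\rangle$ and $\dot f_{ml}=\sqrt x\,\langle m|WB|l\rangle$. Since $W^{\dagger}aW=a+\sqrt x$, the variable $u=d-x$ is represented by the operator $Z=a^{\dagger}a-l+\sqrt x\,(a+a^{\dagger})$. Thus $[u^k]_0$, $[u^k]_1$ and $[u^k]_2$ are the averages over $l<n$ of $\langle l|Z^k|l\rangle$, $\sqrt x\,\langle l|Z^kB|l\rangle$ and $x\langle l|B^{\dagger}Z^kB|l\rangle$. The average of $2l+1$ is $n$, so
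\begin{equation}\label{mom}
\begin{array}{llll}
[1]_0=1, & [u]_0=0, & [u^{2}]_0=nx, & [u^{3}]_0=x,\\
{}[1]_1=0, & [u]_1=x, & [u^{2}]_1=nx, &\\
{}[1]_2=nx, & [u]_2=x. &&
\end{array}
\end{equation}
It follows that
\begin{equation}\label{norms}
\|v\|^{2}=\langle v|y\rangle=1,\qquad \|y\|^{2}=1+nx,\qquad \|Tv\|^{2}=x^{2}+3nx+1 .
\end{equation}
Each factor $Z$ changes the level by at most one, so for $k\le2$ and $l<n$
\begin{equation}\label{Zb}
\|Z^k|l\rangle\|\le C(1+nx)^{k/2},\qquad \|Z^kB|l\rangle\|\le C\sqrt n\,(1+nx)^{k/2}.
\end{equation}

Let $r^{2}=x^{2}+\xi^{2}$. For $x\ge24n$ and all $\xi$ we now show that
\begin{equation}\label{exp}
s_0=\frac1{r^{2}}+\frac n2\psi''+O\Big(\frac{n^{2}}{r^{4}}\Big),\quad
s_1=\psi'+O\Big(\frac{n^{2}}{r^{3}}\Big),\quad
s_2=\frac{nx}{r^{2}}+O\Big(\frac{n^{2}}{r^{2}}\Big),
\end{equation}
where $\psi'=(\xi^{2}-x^{2})/r^{4}$ and $\psi''=2x(x^{2}-3\xi^{2})/r^{6}$ are taken at $d=x$. For $n=1$ the leading terms appear in Ref.~\cite{WHC}.

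Expand $\psi$ in (\ref{psi}) about $d=x$ through the order $u^{3-j}$. By (\ref{mom}) the Taylor polynomial gives (\ref{exp}). If $|\xi|\ge x$ or $d\ge x/4$, the Taylor remainder is at most $C|u|^{4-j}r^{j-5}$. By (\ref{Zb}) and the Schwarz inequality,
\[
\frac1n\sum_{l<n}\sum_m|f_{ml}|^{2-j}|\dot f_{ml}|^{j}|u|^{4-j}\le C(nx)^{2},
\]
so these remainders contribute $O(n^{2}r^{j-4})$ to $s_j$.

There remain the terms with $d<x/4$ when $|\xi|<x$. They have $m+l+1\le x/3$. The overlap of two displaced thermal oscillator states gives $\sum_{m,l\ge0}2^{-m-l}f_{ml}^{2}=\frac43e^{-x/3}$. Hence the sum of $f_{ml}^{2}$ over $m+l\le x/3$ is at most $\frac43(2/e)^{x/3}$. This also controls $\dot f_{ml}=\sqrt x\,(\sqrt{l+1}f_{m,l+1}-\sqrt l f_{m,l-1})$. All other factors are bounded by powers of $x$, and $r^{2}<2x^{2}$. These terms are therefore within the stated errors, which proves (\ref{exp}). As a consequence,
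\begin{equation}\label{Q}
Q=\frac1{r^{2}}-\frac{4nx\xi^{2}}{r^{6}}+O\Big(\frac{n^{2}}{r^{4}}\Big),
\end{equation}
and at fixed $p$ and $n$ the integrand of (\ref{Ecdef}) decays at least as $r^{-3}$.

Finally we evaluate a reference integral. The Laguerre identity $\int_0^\infty f_{ml}^{2}\,dx/x=1/d$, summed over $l<n\le m\le X$, gives (compare Ref.~\cite{Hanna})
\[
\int_0^X\frac{S}{x}\,dx=\ln X+\gamma+1-h_n+o(1),\qquad X\to\infty .
\]
Here the cutoff on $m$ has been replaced by the cutoff on $x$. Chebyshev's inequality allows this, since $d$ has mean $x$ and variance $nx$. Let $\varepsilon_\tau=\sqrt{x^{2}+2\tau gx+g^{2}}$. Then $\int_0^X(\varepsilon_0-x)dx=\frac12g^{2}[\ln(2X/|g|)+\frac12]+o(1)$, and so
\begin{equation}\label{ref}
\int_0^\infty dx\Big[\varepsilon_0-x-gS'-\frac{g^{2}S}{2x}\Big]=-\frac{g^{2}}2\Big[\ln\frac{|g|}2+\gamma+\frac12-h_n\Big]-g .
\end{equation}

\section{The results for $n=1$}

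In this section $g=2p$ may be any positive number. For one filled level,
\[
d=m,\qquad f_{m0}^{2}=e^{-x}x^{m}/m!,\qquad \dot f_{m0}=(m-x)f_{m0},\qquad S=1-e^{-x}.
\]
Thus $y=(T-x)v$ and $y_1=Tv$. Since $P^2=P$, the operator (\ref{M}) is a perfect square:
\begin{equation}\label{square}
M_1=T^{2}+g(PT+TP)+g^{2}P=(T+gP)^{2}.
\end{equation}
The frequencies of the self-dual RPA are the eigenvalues of the positive operator $T+gP$. They solve
\begin{equation}\label{modes}
1+2p\,e^{-x}\sum_{m=1}^{\infty}\frac{x^{m-1}}{(m-1)!\,(m-\omega)}=0,
\end{equation}
which for $x>0$ has one root in each interval $(m,m+1)$. At $x=0$ the spectrum consists of the Kohn mode $1+2p$ and the integers $2,3,\dots$. For integer $p$ this gives the double degeneracy at the external cyclotron frequency found in Refs.~\cite{Lopez2,SJ}.

The perturbation $gP$ has rank one and trace $g$. Hence at every wave vector
\begin{equation}\label{sumrule}
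\Omega_1(x)=\sum_{m=1}^\infty(\omega_m-m)=2p .
\end{equation}
The integrand of (\ref{DSD}) vanishes identically, and we obtain
\begin{equation}\label{zero}
\Delta^{SD}=0\qquad\mbox{at every }\nu=\frac1{2p+1}.
\end{equation}

This result has a simple interpretation. By (\ref{square}) the Gaussian ground state of the pair oscillators differs from the free one by the factor $\exp[-(p/N)\sum_{\bf q}|\rho_{\bf q}|^{2}/q^{2}]$. This is Laughlin's factor $\prod_{i<j}|{\bf r}_i-{\bf r}_j|^{2p}$ with its neutralizing background. Its emergence from Gaussian fluctuations is known at long wavelengths \cite{KKLZ,Lopez3,SM}. Here it holds at all $q$.

The same calculation applies to fermions with $n$ internal states, each filling the lowest effective level, if the contact term acts between all pairs. Then $T$, $v$ and $y$ are unchanged, $g=2pn$, and the Hartree energy is $(1+g)/2$. The cost therefore vanishes for these unpolarized states at every $\nu=n/(2pn+1)$, including the spin singlet at $2/5$.

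We turn to the RPA of Ref.~\cite{SJ}, for which $M_0=(T+gP)^{2}-2gxP$. Using $1/m\le2/(m+1)$ we find
\[
s_2(\xi=0)=1-2S+x\sum_{m\ge1}\frac{f_{m0}^{2}}{m}\le1-2S+2\sum_{m\ge2}f_{m0}^{2}<1 .
\]
Hence $T^{2}-|y\rangle\langle y|>0$. By (\ref{M}) also $M_0>0$, so all modes are real.

For positive matrices $M$ and $\Gamma$, the inequality ${\rm tr}\,(\sqrt M-\Gamma)\Gamma^{-1}(\sqrt M-\Gamma)\ge0$ gives ${\rm tr}\sqrt M\le\frac12{\rm tr}(\Gamma+M\Gamma^{-1})$. We apply it to $M_0$ and $\Gamma=T+\kappa P$, where $\kappa>-1/\sigma$ and $\sigma=S/x$. We first keep finitely many levels. The limit in (\ref{Omega}) is then taken by dominated convergence, since the truncated determinants are at least $1-s_2(0)$. With $\Gamma^{-1}=T^{-1}-\kappa T^{-1}PT^{-1}/(1+\kappa\sigma)$ and (\ref{S}),
\[
\Omega_0\le\frac12\Big[\kappa+\frac{2gS'+g^{2}\sigma-\kappa}{1+\kappa\sigma}\Big].
\]
Put $\beta=x/(e^{x}-1)$, so that $1/\sigma=x+\beta$ and $S'/\sigma=\beta$. Minimization over $\kappa$ yields
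\[
\Omega_0\le\sqrt{(x+\beta)^{2}+2g\beta+g^{2}}-x-\beta\le\varepsilon_0-x+\frac{\beta x}{g}.
\]
In the last step we wrote the radicand as $(\varepsilon_0+\beta)^{2}+2\beta(x+g-\varepsilon_0)$ and used $\varepsilon_0\ge g$. Now $\int_0^\infty\beta x\,dx=2\zeta(3)$, so (\ref{Ec}) and (\ref{ref}) give
\begin{equation}\label{upper}
\frac{E_c}{N}\le-p^{2}\Big(\ln p+\gamma-\frac12\Big)-p+\frac{\zeta(3)}{2p}.
\end{equation}
Adding $\Delta^{HF}=p^{2}$ we get $\Delta^{RPA}<-0.78$ at $p=2$. For $p\ge3$ one has $\ln p+\gamma>3/2$, and the bound on the cost is again negative. Thus this RPA falls below the exact ground-state energy at $1/5$ and at every smaller Laughlin fraction.

At small $p$ the error has the opposite sign. By (\ref{norms}) and (\ref{exp}), $s_1$ and $Q$ are $O(1/(1+r^{2}))$. The integrand of (\ref{Ecdef}) is therefore $-g^{2}(s_1^{2}+s_0s_2)+O(g^{3}/(1+r^{2})^{2})$. Integration over $\xi$ gives
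\[
\frac{E_c}{N}=-\frac{g^{2}}8\int_0^\infty\frac{dx}{x^{2}}\sum_{m,m'\ge1}f_{m0}^{2}f_{m'0}^{2}\frac{(m+m'-2x)^{2}}{m+m'}+O(g^{3}).
\]
The weights with $m+m'=k$ add up to $e^{-2x}x^{k}(2^{k}-2)/k!$, and
\[
\int_0^\infty e^{-2x}x^{k-2}(k-2x)^{2}dx=2^{1-k}k\,(k-2)!\,.
\]
Since $\sum_{k\ge2}(1-2^{1-k})/[k(k-1)]=\ln2$, we find $E_c/N=-p^{2}\ln2+O(p^3)$ and
\begin{equation}\label{small}
\Delta^{RPA}=(1-\ln2)\,p^{2}+O(p^{3}).
\end{equation}
The cost thus changes sign between small $p$ and $p=2$. The value $-0.032$ of Ref.~\cite{SJ} indicates that the crossing happens to lie close to $p=1$.

\section{The results for arbitrary $n$}

Now $p$ and $n$ are positive integers. We allow $g=\pm2pn$ for $\tau=0$ and take $g=2pn$ for $\tau=1$. The $x$ integral is divided at $x=C_0n$, where $C_0\ge24$ is an absolute constant fixed below.

Consider first $x\ge C_0n$. By (\ref{exp}) and (\ref{Q}),
\begin{equation}
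{\det}_\tau=\frac{\xi^{2}+\varepsilon_\tau^{2}}{r^{2}}\Big[1+Y+O\Big(\frac{n\eta}{r}\Big)\Big],\qquad \eta=\frac{n|g|}{r\sqrt{r^{2}+g^{2}}},
\end{equation}
where
\[
Y=\frac{2gr^{2}\psi'+\tau gnx\,r^{2}\psi''-4ng^{2}x\xi^{2}/r^{4}}{\xi^{2}+\varepsilon_\tau^{2}},\qquad |Y|\le C\eta .
\]
Both estimates use $\xi^{2}+\varepsilon_\tau^{2}\ge r^{2}+g^{2}$. Since $\eta\le n/r\le1/C_0$, we can fix $C_0$ so that the square bracket lies between $1/2$ and $3/2$. Its logarithm is then $Y+O(n\eta/r)$. In polar coordinates on the $(x,\xi)$ half-plane, the integral of this error is at most
\begin{equation}\label{err}
Cn^{2}\int_{C_0n}^\infty\frac{|g|\,dr}{r\sqrt{r^{2}+g^{2}}}=Cn^{2}\,{\rm arsinh}\frac{2p}{C_0}=O\big(n^{2}\ln(1+p)\big).
\end{equation}
The prefactor contributes $\varepsilon_\tau-x$ to $\Omega_\tau$. For $Y$ we use $\int\frac{d\xi}{2\pi}(\xi^{2}+\varepsilon^{2})^{-1}=1/(2\varepsilon)$ and
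\[
\int\frac{d\xi}{2\pi}\frac{1}{r^{2}(\xi^{2}+\varepsilon^{2})}=\frac1{2x\varepsilon(x+\varepsilon)},\qquad
\int\frac{d\xi}{2\pi}\frac{\xi^{2}}{r^{4}(\xi^{2}+\varepsilon^{2})}=\frac1{4x(x+\varepsilon)^{2}} .
\]
With $\varepsilon=\varepsilon_\tau$ they give
\begin{equation}\label{J}
J_\tau(x)\equiv\int\frac{d\xi}{2\pi}Y=\frac{g(\varepsilon-x)}{\varepsilon(\varepsilon+x)}-\frac{\tau gnx(\varepsilon-x)}{\varepsilon(\varepsilon+x)^{2}}-\frac{ng^{2}}{(\varepsilon+x)^{2}} .
\end{equation}

Consider next $x\le C_0n$. By (\ref{norms}), $\|y_\tau\|$ and $\|Tv\|$ are $O(n)$. By (\ref{Zb}), $\|Ty\|^{2}=[d^{3}]_2/x=O(n^{4})$. Also $\|b\|\ge|\langle v|b\rangle|=|g+1+\tau x|\ge|g|/2$. Since $|g|\ge2n$, it follows that
\[
\|b\|=|g|+O(n),\qquad \mu\equiv\|Tb\|/\|b\|=O(n).
\]
We switch on the two rank-one terms of (\ref{M}) in turn.

The term $|b\rangle\langle b|$ contributes $\int\frac{d\xi}{2\pi}\ln(1+\langle b|G|b\rangle)$ to $\Omega_\tau$. Jensen's inequality and $G\le\xi^{-2}$ give
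\[
\frac{\|b\|^{2}}{\xi^{2}+\mu^{2}}\le\langle b|G|b\rangle\le\frac{\|b\|^{2}}{\xi^{2}},
\]
so this contribution lies between $\|b\|-\mu$ and $\|b\|$.

The term $-|y_\tau\rangle\langle y_\tau|$ lowers the eigenvalues across non-overlapping intervals of total length $\|y_\tau\|^{2}$. The derivative of ${\rm Re}\sqrt t$ vanishes for $t<0$ and decreases for $t>0$. The sum of ${\rm Re}\,\omega_k$ therefore drops by at most $\int_0^{\|y_\tau\|^{2}}dt/(2\sqrt t)=\|y_\tau\|$.

Hence $\Omega_\tau=|g|+O(n)$ for $x\le C_0n$. In the same region $\varepsilon_\tau-x=|g|+O(n)$, and the right side of (\ref{J}) is $O(n)$. Together with (\ref{err}) this proves
\begin{equation}\label{key}
\int_0^\infty dx\,\big|\Omega_\tau-(\varepsilon_\tau-x)-J_\tau\big|\le Cn^{2}\ln(1+p).
\end{equation}

For $\tau=0$, the substitution $x=|g|\sinh\theta$ gives
\[
\int_0^\infty J_0\,dx=\int_0^\infty e^{-2\theta}\,(g-n|g|\cosh\theta)\,d\theta=\frac g2-\frac23n|g| .
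\]
We insert this, (\ref{ref}) and (\ref{key}) into (\ref{Ec}) and divide by $E_F=n$. The result is Eq.~(\ref{main}). Table I compares it with the numerical values of Ref.~\cite{SJ}.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline\hline
$\nu$ & 1/3 & 1/5 & 2/5\\ \hline
Eq.~(\ref{main}) without the remainder & $-1.244$ & $-5.415$ & $-1.187$\\
Numerical value of Ref.~\cite{SJ} & $-1.032$ & $-5.274$ & $-1.123$\\
Upper bound (\ref{upper}) & $-0.47$ & $-4.78$ & --\\
\hline\hline
\end{tabular}

\vspace{0.3cm}
Table I. The correlation energy $E_c/N$ in units of $E_F$.
\end{center}

Adding (\ref{HF}), we obtain the cost at $\nu=n/(2pn+1)$:
\begin{equation}\label{cost}
\frac{\Delta^{RPA}}{E_F}=-p^{2}\Big[\ln(pn)+\gamma-1-h_n+\frac1{2n}\Big]-p\Big(\frac53-\frac1{2n}\Big)+O\big(\ln(1+p)\big).
\end{equation}
Since $\ln n-h_n$ is bounded, this behaves as $-p^{2}\ln p$ uniformly in $n$. At fixed $p$ it stays bounded as $\nu\to1/(2p)$. This is consistent with Ref.~\cite{DKAW}, where the infrared divergence is traced to the first ring, which $E_c$ does not contain.

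For $\tau=1$ we have $\varepsilon_1-x=g$, and (\ref{J}) reduces to
\[
J_1=-\frac{(n-1)g^{2}}{(x+g)(2x+g)},\qquad \int_0^\infty J_1\,dx=-(n-1)g\ln2 .
\]
It vanishes at $n=1$, as the exact result (\ref{sumrule}) requires. From (\ref{DSD}) and (\ref{key}),
\begin{equation}\label{costSD}
\frac{\Delta^{SD}}{E_F}=-p\Big(1-\frac1n\Big)\ln2+O\big(\ln(1+p)\big).
\end{equation}
The terms $p^{2}\ln p$ and $p^{2}$ are absent for every $n$.

The strength of the contact term is not a free choice. For any real $\tau$ the same expansion gives $\Omega_\tau-\tau g=g^{2}(1-\tau^{2})/(2x)$ at large $x$, up to terms of order $x^{-2}$. Thus $\tau=1$ is the only repulsive strength for which the complete ring sum converges. At $\tau=0$ one recovers the logarithmic divergence of Ref.~\cite{WHC}.

\section{Conclusions}

The RPA correlation energy, computed numerically at three fillings in Ref.~\cite{SJ}, is given by Eq.~(\ref{main}) for both Jain series. Its two explicit terms reproduce those three values to within $0.22E_F$. We have not evaluated the constant in the remainder.

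In that approximation the cost of the transmutation does not vanish. For $n=1$ it is positive at small $p$ and negative at every integer $p\ge2$. For all $n$ it diverges as $-E_F\,p^{2}\ln p$. The negative value at $1/5$ is thus the beginning of a systematic trend.

The self-dual RPA has the collective modes (\ref{modes}) and gives exactly zero cost at $1/3$, $1/5$ and all other Laughlin fractions, as well as for the unpolarized states at $n/(2pn+1)$. No three-body diagrams are needed for this. For polarized states with $n\ge2$ it lowers the error from order $p^{2}\ln p$ to order $p$, but does not remove it, as Eq.~(\ref{costSD}) shows. A resummation with zero cost for these states remains to be found.

\end{document}
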